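\documentclass[reqno,a4paper,12pt]{article}
\usepackage{amssymb,amsthm,amsmath,amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\D{{\mathcal D}}
\newcommand\blsquarehere{\hfill$\blacksquare$}

\title{Geodesic Balls with the Mean-Value Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Harmonic balls, defined by partial balayage, are compared with geodesic balls on smooth Riemannian manifolds. It is proved that a surface has constant curvature as soon as every point is the centre of one geodesic disc, within the injectivity radius, which is a harmonic ball. The radius need not be small, it may depend arbitrarily on the point, and the two centres need not agree.

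In every dimension it is proved that a manifold is harmonic if and only if each nonempty open set contains a geodesic ball which is a harmonic ball, again with no assumption on the centres.
\end{abstract}

\tableofcontents

\section{Introduction}

When a point mass on a Riemannian manifold is swept to unit density by partial balayage, it fills a set called a harmonic ball. The mean of a harmonic function over this set equals its value at the point where the mass was placed. In Euclidean space one obtains the ordinary balls, but in the presence of curvature harmonic and geodesic balls are in general different. See B.~Gustafsson, J.~Roos \cite{GR} and B.~Benson, I.~Blank, J.~LeCrone \cite{BBL} for the general theory.

Gustafsson and Roos proved \cite[Section~10]{GR} that a surface has constant curvature if and only if, at every point, the small harmonic and geodesic balls centred at that point form the same family. The counterpart in higher dimensions belongs to the classical theory of harmonic manifolds. T.J.~Willmore \cite{W} characterized these by the mean-value property on all small geodesic spheres, and this was developed further by A.~Friedman \cite{F} and A.~Gray, T.J.~Willmore \cite{GW}. J.G.~Criado del Rey \cite{CR} showed that the two kinds of balls agree, up to the diameter, on harmonic Blaschke manifolds.

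The converse theorems in this list use arbitrarily small radii, and they assume that the mean value is attained at the geodesic centre. Our purpose is to remove these assumptions. On surfaces we remove both: a single disc at each point, of any admissible radius and with any harmonic centre, forces constant curvature (Theorem~\ref{thm:surface}). In particular, one fixed radius is enough. In arbitrary dimension we remove the assumption on the centres, and we need only one ball in each open set (Theorem~\ref{thm:small}). Whether one fixed radius is enough in dimension $n\geq3$ is a question which we have not been able to settle.

The proof in \cite{GR} keeps the centre fixed and varies the radius. Here the information comes mainly from moving the centre. The results are stated in Section~\ref{sec:balls}, and small balls are treated in Section~\ref{sec:small}. Section~\ref{sec:moving} reduces the problem for surfaces to discs of locally constant radius. In Section~\ref{sec:constant} we show that the curvature is then given along geodesics by elliptic functions, and Section~\ref{sec:elliptic} shows that this is impossible unless it is constant.

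Several ideas are borrowed. The use of the symmetry of the volume density is due to L.~Vanhecke \cite{V}, and an induction on its Taylor coefficients, combined with moving balls, was used by B.~Csik\'os, M.~Horv\'ath \cite{CH} for a problem on tubes. The passage from harmonic moments to an equation for the conformal map is standard in Laplacian growth and goes back to S.~Richardson \cite{R}.

\subsection{Notations and conventions}

\begin{itemize}
\item $(M,g)$: a connected $C^\infty$ Riemannian manifold of dimension $n\geq2$, without boundary, not necessarily complete. $K$: the Gaussian curvature when $n=2$.
\item $B(a,r)$: geodesic ball. $V=V(a,r)$: its volume.
\item $SM$: the unit tangent bundle, with points $(a,\theta)$. In Section~\ref{sec:small} a bar denotes the mean value over the unit sphere $S_aM$.
\item $X$: the generator of the geodesic flow on $SM$. For a function $f$ on $M$ we have $X^jf=\nabla^jf(\theta,\dots,\theta)$.
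\item $\Theta(a,y)$: the Jacobian of $\exp_a$ at $y\in T_aM$. The manifold is \emph{harmonic} if $\Theta$ depends only on $|y|$ for small $y$.
\item \emph{flat} at a point: vanishing there to infinite order.
\end{itemize}

\section{Harmonic and geodesic balls}\label{sec:balls}

\begin{definition}
A geodesic ball $B=B(a,r)$ is \emph{regular} if $\exp_a$ is defined, and is a diffeomorphism onto its image, on a ball of radius larger than $r$. A regular ball is a \emph{mean-value ball} if there is a point $c\in B$ such that
\begin{equation}\label{mv}
\int_B h\,{\rm vol}^n=V h(c)
\end{equation}
for all $h$ harmonic in a neighbourhood of the closure of $B$.
\end{definition}

The harmonic ball with centre $c$ and volume $V$ is characterized by the inequality $\int_Bh\,{\rm vol}^n\geq Vh(c)$ for integrable subharmonic $h$, see \cite[Section~10]{GR}. Hence a regular geodesic ball which is a harmonic ball, about any centre, is a mean-value ball.

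\begin{theorem}\label{thm:surface}
Let $n=2$. If every point of $M$ is the geodesic centre of at least one mean-value ball, then $K$ is constant.
\end{theorem}

\begin{theorem}\label{thm:small}
For any $n\geq2$ the following statements are equivalent.
\begin{itemize}
\item[(i)] $M$ is harmonic.
\item[(ii)] Every regular geodesic ball is a harmonic ball with the same centre.
\item[(iii)] Every nonempty open subset of $M$ contains a mean-value ball.
\end{itemize}
\end{theorem}

The implication $(i)\Rightarrow(ii)$ is classical. Harmonic manifolds are Einstein, hence real analytic in normal coordinates \cite{DK}. So $\Theta$ is radial on every regular ball, and spherical means of subharmonic functions increase with the radius. Since $(ii)\Rightarrow(iii)$ is trivial, the content of the theorem is $(iii)\Rightarrow(i)$. The converse of Theorem~\ref{thm:surface} is a special case of $(i)\Rightarrow(ii)$.

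\begin{remark}
Some restriction on the radius is necessary in Theorem~\ref{thm:surface}: on a compact surface, a ball whose radius exceeds the diameter satisfies (\ref{mv}) trivially. Also, no open set of centres can be left out, as is seen by perturbing the Euclidean metric inside a small disc. \blsquarehere
\end{remark}

\section{Small balls in any dimension}\label{sec:small}

\subsection{The volume density}

Let $\sum\Theta_kr^k$ be the Taylor series of $\Theta(a,r\theta)$, so that $\Theta_k$ is a homogeneous polynomial of degree $k$ in $\theta$. With $R_\theta$ the Jacobi operator, we have \cite{G}
\begin{equation}\label{theta24}
\Theta_2=-\tfrac16{\rm Ric}(\theta,\theta),\qquad
\Theta_4=\tfrac1{72}\Lambda^2-\tfrac1{180}{\rm tr}\,R_\theta^2\quad\text{if }{\rm Ric}=\Lambda g.
\end{equation}

Two identities hold on every manifold. First, $\Theta$ is symmetric in the two ends of a geodesic segment \cite[Lemma~6.12]{Besse}. For the even and odd parts of the series this says $\Theta_{\rm ev}+\Theta_{\rm odd}=e^{rX}(\Theta_{\rm ev}-\Theta_{\rm odd})$, which gives
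\begin{equation}\label{symmetry}
\tfrac12X\Theta_k=\sum_{j\geq0}b_jX^{2j}\Theta_{k+1-2j}\quad(k\text{ even}),\qquad \tfrac t2\coth\tfrac t2=\sum_{j\geq0}b_jt^{2j}.
\end{equation}
Secondly, if the centre moves with velocity $v$, then $\partial B(a,r)$ has normal velocity $\langle v,\theta\rangle$ at $\exp_ar\theta$. Computing $\nabla V$ in this way gives
\begin{equation}\label{volume}
\overline{\theta\,\Theta_{k+1}}=\frac1{n+k}\,\nabla\overline{\Theta_k}.
\end{equation}

\subsection{The displaced centre}

We write $\equiv$ for equality of formal series in $r$ modulo series whose coefficients are affine functions of $\theta$.

\begin{lemma}\label{lem:critical}
Assume $(iii)$ of Theorem~\ref{thm:small}, and let $k$ be the first index for which $\Theta_k$ is not constant on $SM$. Then $k=n$, $n$ is even, and $\Theta_n=f$ is a function on $M$. Moreover, for a constant $\Gamma\geq1/8$,
\begin{equation}\label{quadratic}
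\Theta\equiv\Gamma r^{2n+2}(Xf)^2+O(r^{2n+4}).
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{symmetry}), $k$ is even. In a chart of harmonic coordinates $z$, define $c=c(a,r)$ by letting $z(c)$ be the mean of $z$ over $B(a,r)$. For $h$ harmonic in an open part of the chart, the function
$$
\frac1V\int_{B(a,r)}h\,{\rm vol}^n-h(c)
$$
extends smoothly and evenly across $r=0$, as does $c$. By $(iii)$, every point $(a,0)$ is a limit of zeros of this function with $r>0$. By induction all its Taylor coefficients in $r$ vanish identically. So (\ref{mv}) holds as an identity of formal series, for all $a$.

Set $\varepsilon=\Theta/\overline\Theta-1=O(r^k)$. As the flux of $h$ through each sphere is zero, the mean of $h$ over $\partial B(a,r)$ equals
\begin{equation}\label{spheremean}
h(a)+\overline{\varepsilon\,(h-h(a))}-\int_0^r\overline{\varepsilon\,\partial_rh}\,dr=h(a)+O(r^{k+1}).
\end{equation}
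Since $c$ is even in $r$, it follows that $c=a+O(r^{k+2})$ and $\partial_rc=r^{k+1}\xi+O(r^{k+3})$ for some vector $\xi=\xi(a)$.

Let $I(h,F)$ be the integral of $hF$ over $\partial B(a,r)$, and let $H=\partial_r\log(r^{n-1}\Theta)$. Differentiating (\ref{mv}), and using again that the flux is zero, we get
$$
I(h,1)=\partial_r(Vh(c)),\quad I(h,\langle v,\theta\rangle)=\partial_v(Vh(c)),\quad I(h,H)=\partial_r^2(Vh(c)).
$$
The first two relations can be solved for $h(c)$ and $dh(c)$ over the field of formal Laurent series, since their determinant has leading term $V^n\partial_rV$. Hence there are series $\alpha,\beta$, independent of $h$, with
\begin{equation}\label{IH}
I(h,H-\alpha-\langle\beta,\theta\rangle)=V\,\nabla^2h(\partial_rc,\partial_rc).
\end{equation}

Every homogeneous harmonic polynomial $Y$ on $T_aM$, of degree $j$ say, is the leading term of a harmonic function near $a$ \cite{Bers}. In normal coordinates the next Taylor term is also a harmonic polynomial, and it can be subtracted in the same way. So we may take $h=Y+O(|y|^{j+2})$, with $h=1$ if $j=0$. The right member of (\ref{IH}) is then
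$$
\frac{|S^{n-1}|}{n}\,r^{n+2k+2}\,\nabla^2Y(0)(\xi,\xi)+O(r^{n+2k+2+j}).
$$
For $j\geq3$ we have used that $\nabla^2h(c)=O(r^{(k+2)(j-2)})=O(r^j)$. The same expression is obtained for $I(h,F_0)$, where
$$
F_0=(n+2)\,r^{2k+1}\left(\langle\xi,\theta\rangle^2-|\xi|^2/n\right).
$$
Now let $r^iF_i$ be the lowest nonzero term of $F=H-\alpha-\langle\beta,\theta\rangle-F_0$. For a suitable $Y$, $I(h,F)$ has exact order $n-1+i+j$, so $i\geq2k+3$. Integration with respect to $r$ gives
\begin{equation}\label{logtheta}
\log\Theta\equiv\frac{n+2}{2k+2}\,r^{2k+2}\langle\xi,\theta\rangle^2+O(r^{2k+4}).
\end{equation}

In particular $\Theta_k$ is affine and even in $\theta$, hence equal to a nonconstant function $f$ on $M$. By (\ref{symmetry}), $\Theta_{k+1}=\frac12Xf$, and (\ref{volume}) becomes $\nabla f/2n=\nabla f/(n+k)$. Thus $k=n$.

It follows that $\varepsilon=\frac12r^{n+1}Xf+O(r^{n+2})$, so (\ref{spheremean}) shows that $\xi=A\nabla f$ for a constant $A$. The part of $\log\Theta$ which is linear in $\theta$ is $\frac12r^{n+1}Xf+O(r^{n+3})$. Exponentiating (\ref{logtheta}) therefore gives (\ref{quadratic}) with $\Gamma=\frac18+\frac{n+2}{2n+2}A^2$.
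\end{proof}

\subsection{The critical order}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Assume $(iii)$. It is enough to show that all $\Theta_k$ are constant, because $M$ is then Einstein (of constant curvature if $n=2$), hence analytic. So we have to exclude the situation in Lemma~\ref{lem:critical}. We shall use that, by the Ricci identity, an equation $\nabla^2\varphi=\chi g$ implies
\begin{equation}\label{concircular}
R(v,w)\nabla\varphi=d\chi(v)w-d\chi(w)v,\qquad {\rm Ric}(\nabla\varphi)=-(n-1)\nabla\chi.
\end{equation}

Let first $n=2$. The Jacobi equation gives $f=-K/6$ and
$$
\Theta_4=\frac{K^2-3X^2K}{120},\qquad \Theta_6=\frac{10(XK)^2+13KX^2K-5X^4K-K^3}{5040}.
$$
By (\ref{quadratic}), $\Theta_4$ does not depend on $\theta$. Thus $\nabla^2K=\chi g$, and $X^4K=-(XK)^2-K\chi$ by (\ref{concircular}). Hence $\Theta_6\equiv\frac3{28}(Xf)^2$. Since $\frac3{28}<\frac18\leq\Gamma$, this forces $df=0$, a contradiction.

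Let next $n\geq4$. By (\ref{theta24}), ${\rm Ric}=\Lambda g$ and ${\rm tr}\,R_\theta^2$ does not depend on $\theta$. Set $N=n/2+1$ and $p_i=\frac n{2n+2i}\overline{\Theta_{n+2i}}$. By (\ref{quadratic}) and (\ref{volume}), $\Theta_{n+2i+1}=Xp_i$ for $0\leq i\leq N$. For $i<N$, (\ref{symmetry}) therefore reads
$$
\frac in\,Xp_i=\sum_{j=1}^ib_jX^{2j+1}p_{i-j}.
$$
The solution of this recursion is $Xp_i=d_iX^{2i+1}p_0$, where
$$
\sum_{i\geq0}d_it^{2i}=\Big(\frac{\sinh(t/2)}{t/2}\Big)^{2n}.
$$
All $d_i$ are positive, so there are functions $u_i$ on $M$ with
\begin{equation}\label{exact}
X^{2i+1}f=Xu_i\qquad(1\leq i\leq n/2).
\end{equation}
For $i=N$, the left member of the recursion has the additional term $\frac\Gamma2X\big((Xf)^2-|\nabla f|^2/n\big)$. Hence, for a function $u$ on $M$ and a constant $d$,
\begin{equation}\label{last}
X(Xf)^2=Xu+d\,X^{n+3}f=Xu+d\,X^3u_{n/2}.
\end{equation}

For any function $\varphi$ on our Einstein manifold,
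\begin{align*}
n(n+2)\,\overline{\theta\,X^3\varphi}&=\nabla(3\Delta\varphi+2\Lambda\varphi),\\
n(n+2)\,\overline{\theta\,X(X\varphi)^2}&=2\Delta\varphi\,\nabla\varphi+2\nabla|\nabla\varphi|^2.
\end{align*}
So (\ref{last}) shows that $\Delta f\,df$ is closed, and (\ref{exact}) that $(n+2)u_1-3\Delta f-2\Lambda f$ is constant. On a small open set where $df\neq0$ we thus have $u_1=\lambda(f)$ for some function $\lambda$. Then
$$
Xu_2=X^3\lambda(f)=\lambda'Xu_1+Xf\cdot\big(3\lambda''X^2f+\lambda'''(Xf)^2\big).
$$
The last term is a cubic form which is linear on the unit sphere, so it is divisible by $|\theta|^2$. Therefore $3\lambda''\nabla^2f+\lambda'''df\otimes df$ is a multiple of $g$.

If $\lambda''\neq0$ somewhere, we take $\varphi=\Phi(f)$ there, with $\Phi'=|\lambda''|^{1/3}$. If $\lambda''$ vanishes identically, then $X^3f$, and hence $X^{n+3}f$, is a constant times $Xf$. By (\ref{last}), $Xf\cdot X^2f$ is then linear in $\theta$, and we take $\varphi=f$. In both cases $\nabla^2\varphi=\chi g$ and $d\varphi\neq0$ on an open set where $df\neq0$.

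By (\ref{concircular}), $R_\theta$ is $\Lambda/(n-1)$ times the identity on $\theta^\perp$ when $\theta$ is parallel to $\nabla\varphi$. Since ${\rm tr}\,R_\theta$ and ${\rm tr}\,R_\theta^2$ do not depend on $\theta$, the equality case of the Cauchy--Schwarz inequality gives the same for all $\theta$. So the curvature is constant on this open set, and then so is $f=\Theta_n$. This is a contradiction.
\end{proof}

\section{Moving discs}\label{sec:moving}

From now on $n=2$. Let $B(a_0,r_0)$ be a mean-value ball, and choose an orientation and a conformal coordinate $z$ on a slightly larger disc. For $(a,r)$ near $(a_0,r_0)$, define $c$ by letting $z(c)$ be the mean of $z$ over $B(a,r)$, and set
$$
\D_h(a,r)=\int_{B(a,r)}h\,{\rm vol}^2-Vh(c),
$$
where $h$ is a real harmonic polynomial in $z$. All $\D_h$ vanish at mean-value balls.

Let $\phi$ be the conformal map of the unit disc onto $B(a,r)$ with $\phi(0)=c$ and $(z\circ\phi)'(0)>0$. It is smooth up to the boundary, jointly with $(a,r)$. For $\zeta=e^{i\psi}$ we write
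$$
x=\phi(\zeta)=\exp_a(r\theta),\qquad \rho=|\partial_\psi x|,
$$
and $\nu$ denotes the outer normal at $x$. Rotation by $\pi/2$ is denoted by $\perp$, and for $v\in T_aM$ we set $v_\parallel=\langle v,\theta\rangle$ and $v_\perp=\langle v,\theta^\perp\rangle$. When convenient, $T_aM$ is identified with $\C$ by an oriented orthonormal frame.

Let $C$ and $J$ be the solutions of $y''+Ky=0$ along $\exp_at\theta$ with initial data $(1,0)$ and $(0,1)$, evaluated at $t=r$. Then $J>0$ and $CJ'-C'J=1$. For a variation with $\delta a=v$ and $\nabla\theta=\omega\theta^\perp$,
\begin{equation}\label{jacobi}
\delta x=(v_\parallel+\delta r)\nu+(Cv_\perp+J\omega)\nu^\perp,\qquad \nabla\nu=(C'v_\perp+J'\omega)\nu^\perp.
\end{equation}
In particular $\rho=J\theta_\psi$, where $\theta_\psi>0$ is the angular velocity of $\theta$. Varying $(a,r)$ at fixed $\zeta$, we can write $\delta\phi=\zeta\phi'f$. Here $\zeta f$ is holomorphic in the unit disc, and
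\begin{equation}\label{loewner}
\rho f=v_\parallel+\delta r+i(Cv_\perp+J\omega)\qquad(|\zeta|=1).
\end{equation}

Let $E$ be the space of real trigonometric polynomials in $\psi$ of degree at most one. By Poisson's formula, $\delta(Vh(c))=\int h(x)\,e\,d\psi$ for some $e\in E$ which does not depend on $h$. Thus
$$
\delta\D_h=\int_0^{2\pi}h(x)\big(\rho\,(v_\parallel+\delta r)-e\big)\,d\psi.
$$
Harmonic polynomials are dense among the continuous functions on a Jordan curve \cite{Walsh}. So if all $\delta\D_h$ vanish, then
\begin{equation}\label{inE}
\rho\,(v_\parallel+\delta r)=e\in E.
\end{equation}
If all $\D_h$ are flat at a point, then (\ref{inE}) holds for all $(v,\delta r)$ up to an error which is flat at that point. This follows by applying the density to the lowest Taylor term of the error.

In the next two lemmas $r=r(a)$ is a smooth function with $p=\nabla r\neq0$.

\begin{lemma}\label{lem:rational}
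If $\D_h(a,r(a))=0$ on an open set, for all $h$, then $\rho$ and the components of $\rho\theta$ belong to $E$.
\end{lemma}

\begin{proof}
By (\ref{inE}), the components of $\ell=\rho(\theta+p)$ belong to $E$, so it suffices to show that $\rho\in E$. We regard $\ell$ as a vector of Laurent polynomials in $\zeta$. The equation $|\theta|=1$ says that
\begin{equation}\label{rhoeq}
(1-|p|^2)\rho^2+2\langle p,\ell\rangle\rho-\langle\ell,\ell\rangle=0.
\end{equation}
If $|p|=1$, then $\rho=\langle\ell,\ell\rangle/2\langle p,\ell\rangle$. The denominator $2\rho(1+p_\parallel)$ is a nonnegative element of $E$ with a zero on the unit circle, hence it has no other zeros in $\C\setminus\{0\}$. As $\rho$ is bounded on the circle, $\rho\in E$.

Let $|p|\neq1$. If $\rho$ is rational in $\zeta$, then (\ref{rhoeq}) shows that it has no poles except simple ones at $0$ and $\infty$, so $\rho\in E$. Suppose that $\rho$ is not rational. The discriminant of (\ref{rhoeq}) is nonnegative on the circle and symmetric under reflection in it. Hence $\rho$ has a branch point in the open unit disc.

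Let $f_1,f_2$ be the functions $f$ belonging to the frame vectors. By implicit differentiation of (\ref{rhoeq}), the field $\C(\zeta,\rho)$ contains the components of $\theta=\ell/\rho-p$ and their derivatives with respect to $a$ and $\psi$. So it contains $J$ and the values of $\omega$ on the frame vectors. Taking $v=\theta$ in (\ref{loewner}) eliminates $C$, and we get
$$
\theta_1f_1+\theta_2f_2\in\C(\zeta,\rho).
$$
The $f_j$ are single-valued in the punctured disc. Continuation around the branch point therefore gives a second linear equation for them, with $\rho$ replaced by its conjugate $\rho^*$. The determinant of the two equations is $(1/\rho^*-1/\rho)\det(\ell,p)$, which is not identically zero. By Cramer's rule the $f_j$ lie in $\C(\zeta,\rho)$ and are invariant under conjugation, so they are rational. Since ${\rm Re}\,f_j=\ell_j/\rho^2$ on the circle, $\rho^2$ is rational, and then so is $\rho$ by (\ref{rhoeq}). This is a contradiction.
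\end{proof}

\begin{lemma}\label{lem:osculating}
If $\rho$ and the components of $\rho\theta$ belong to $E$, up to errors flat at $a_0$, then $dK(a_0)=0$.
\end{lemma}

\begin{proof}
All identities are understood up to errors flat at $a_0$. Write $\rho=|\alpha+\beta\zeta|^2$ with $|\beta|<|\alpha|$. The Laurent polynomial $\rho\theta$ has modulus $\rho$ and winding number one. So $\zeta\rho\theta$ is the factor of $\zeta^2\rho^2$ which has its zeros inside the circle. This factorization depends smoothly on the coefficients, and it gives
$$
\theta=\lambda\,\frac{\bar\alpha\zeta+\bar\beta}{\alpha+\beta\zeta},\quad|\lambda|=1,\qquad \frac1J=\frac{\theta_\psi}{\rho}=\frac{\theta_\psi^2}{|\alpha|^2-|\beta|^2}.
$$
As a function of $\arg\theta$, $\theta_\psi$ is a trigonometric polynomial of degree at most one.

Composing $\phi$ with a M\"obius map, we may now assume that $\theta=\zeta$ and $\rho=J$. Then $\omega$ does not depend on $\zeta$, and $1/J$ is the square of an element of $E$. By (\ref{loewner}), $(\langle v,\theta+p\rangle+iCv_\perp)/J$ has no Fourier modes below $-1$. Combining $v=1$ and $v=i$, we find that
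$$
\frac{1-C+p\bar\zeta}{J}\qquad\text{and}\qquad\frac{1+C+\bar p\zeta}{J}
$$
have no modes below $-2$ and below $0$, respectively. Their sum $2(1+p_\parallel)/J$ is real, hence of degree at most two. As $p\neq0$, $J$ must be independent of $\theta$. The second function then shows the same for the real function $C$.

Comparing the mixed second derivatives of $x$ in (\ref{jacobi}) gives $\nabla J=J'(\theta+p)-C\theta$, that is,
$$
\nabla J-Cp=(J'-C)(\theta+p).
$$
The left member does not depend on $\theta$. So $\nabla J=Cp$, $J'=C$, and $C'=(C^2-1)/J$. Sliding $a$ along the geodesic gives $dC(\theta)=K(a)J+C'(1+p_\parallel)$. Hence $K=(1-C^2)/J^2$ and $\nabla C=-KJp$. These formulas yield $\nabla K=0$.
\end{proof}

\begin{proposition}\label{prop:baire}
Under the assumption of Theorem~\ref{thm:surface}, every nonempty open set $O$ on which $dK\neq0$ contains a nonempty open set $U$ such that, for some constant $r$, the discs $B(a,r)$, $a\in U$, are regular and all $\D_h(a,r)$ vanish.
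\end{proposition}

\begin{proof}
Cover the set of mean-value balls $(a,r)$, $a\in O$, by countably many neighbourhoods of the above kind. In each of them let $Z$ be the common zero set of the $\D_h$, where $h$ runs through a countable basis.

At no point of $Z$ over $O$ can all $\D_h$ be flat. Otherwise (\ref{inE}) would allow us to apply Lemma~\ref{lem:osculating} to any function $r(a)$ through that point with nonzero gradient. So, over $O$, each point of $Z$ lies on one of the countably many smooth surfaces
$$
\{\partial^\alpha\D_h=0,\ d\partial^\alpha\D_h\neq0\}.
$$
The critical values of the projections of these surfaces to $M$ form a $\sigma$-compact null set, which is meagre. The rest of $O$ is covered by countably many compact sets, over each of which $Z$ contains the graph of a function $r(a)$ that is smooth in a neighbourhood. By Baire's theorem one of these sets has an interior point in $O$. Near this point $\nabla r=0$, by Lemmas~\ref{lem:rational} and \ref{lem:osculating}.
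\end{proof}

\section{Discs of constant radius}\label{sec:constant}

In this section $U$ and $r$ are as in Proposition~\ref{prop:baire}. Our goal is the following.

\begin{proposition}\label{prop:structure}
On some nonempty open subset of $U$ there are a function $m$ with $dm\neq0$ and a real polynomial $P$ of degree two or three such that
\begin{equation}\label{structure}
\nabla^2m=P(m)\,g,\qquad K=-P'(m).
\end{equation}
\end{proposition}

\subsection{A connection on the trigonometric polynomials}

By (\ref{inE}), $\ell=\rho\theta$ is a Laurent polynomial of degree at most one. Let $\ell^*$ be the Laurent polynomial which equals $\bar\ell$ on the circle. Its winding number is $-1$, so $1/\ell^*$ is holomorphic in the disc. On the circle $\bar v/\ell^*=(v_\parallel-iv_\perp)/\rho$, which has the same real part as $f$ in (\ref{loewner}). By reflection,
$$
f=\bar v/\ell^*+iA_v\qquad\text{with }A_v\in E.
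$$
We lift $v$ to the vector $\tilde v=\partial_v-A_v\partial_\psi$ in the variables $(a,\psi)$. Then $\tilde vx=v_\parallel\nu-v_\perp\nu^\perp$. With a dot denoting $\partial_\psi$, and with $u=(1+C)/J$, $u^*=(1+J')/J$, we obtain from (\ref{jacobi})
\begin{equation}\label{lift}
\nabla_{\tilde v}\theta=-uv_\perp\theta^\perp,\qquad\nabla_{\tilde v}\nu=-u^*v_\perp\nu^\perp,\qquad\tilde v\rho-\dot A_v\rho=u^*v_\parallel\rho.
\end{equation}
For the last formula, note that its left member equals $\langle\nabla_\psi(\tilde vx),\nu^\perp\rangle$.

The space $E$ is a Lie algebra under $[F,G]=F\dot G-G\dot F$. It carries the invariant Lorentzian form given by $(F,F)=a_1^2+a_2^2-a_0^2$ for $F=a_0+a_1\cos\psi+a_2\sin\psi$. The form $(F,[G,H])$ is alternating, and $[F,G]=0$ only when $F$ and $G$ are parallel. The connection
$$
D_vF=\tilde vF+\dot A_vF=\partial_vF-[A_v,F]
$$
preserves the bracket and the form. Covariant derivatives will be denoted by subscripts.

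Consider the section $T=2\pi/V$, which is constant in $\psi$. Since $1/\ell^*$ is regular at the origin, $\partial_vc$ is determined by the M\"obius vector field $A_v\partial_\psi$, and $2\pi\,dh(\partial_vc)=\int A_v\,\partial_\psi h(x)\,d\psi$. Hence $2\pi e=\partial_vV-V\dot A_v$ in (\ref{inE}), that is,
\begin{equation}\label{Tv}
T_v=-T^2\rho\,v_\parallel.
\end{equation}
For $v\neq0$ this changes sign, so $(T_v,T_v)>0$. Differentiating (\ref{Tv}) by means of (\ref{lift}) gives
$$
T_{vw}=T^2\rho\,\big(u\,v_\perp w_\perp+(2T\rho-u^*)\,v_\parallel w_\parallel\big).
$$
If $v,w$ are orthonormal, this element of $E$ has the four zeros $\theta=\pm v,\pm w$, so it vanishes identically. Thus, for some section $\mu$,
\begin{equation}\label{hessian}
T_{vw}=\langle v,w\rangle\mu,\qquad u+u^*=2T\rho.
\end{equation}

Next let $v,w$ be vector fields which are parallel at the point considered. By (\ref{lift}),
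$$
\nabla_{\tilde v}(\tilde wx)=-(u+u^*)\,v_\perp(w_\perp\nu+w_\parallel\nu^\perp).
$$
Antisymmetrizing and using (\ref{hessian}), we get $[\tilde v,\tilde w]=2\det(v,w)\,T\partial_\psi$. So the curvature of $D$ is $2[T,\,\cdot\,]$ in an oriented orthonormal frame $e_1,e_2$. The Ricci identity, applied first to $DT$ and then to $\mu$, now gives
\begin{equation}\label{system}
\mu_v=2[T,T_{v^\perp}]-KT_v,\qquad K_2T_1-K_1T_2=6[T,\mu].
\end{equation}

\subsection{Integration of the system}

\begin{proof}[Proof of Proposition~\ref{prop:structure}]
Choose $e_1=\nabla K/|\nabla K|$ and write $\nabla_ie_1=\eta_ie_2$. By (\ref{system}), $T$ and $\mu$ are linearly independent and orthogonal to $T_2$. Set $\tau=(T,[T_1,T_2])$.

We first note that $(T,T_1)$ cannot vanish on an open set. Otherwise $(T,T_w)=0$ there for all $w$. One differentiation shows that $(T_v,T_w)$ is a multiple of $g$, and a second that $(\mu,T_w)=0$ for all $w$. Then $T$ and $\mu$ would be parallel. So, shrinking $U$, we may assume that $(T,T_1)\neq0$.

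Differentiating $(T_2,T)=(T_2,\mu)=0$ along $e_1$ gives
$$
(T_1,T_2)=\eta_1(T_1,T),\qquad-K(T_1,T_2)=\eta_1(T_1,\mu).
$$
If $\eta_1\neq0$ on an open set, then $(\mu+KT,T_w)=0$ there for all $w$. Differentiation along $v$ shows that $K_v(T,T_w)$ is a multiple of $\langle v,w\rangle$. This is impossible, since $K_2=0$ and $K_1(T,T_1)\neq0$. Therefore $\eta_1=0$ and $(T_1,T_2)=0$.

Thus $e_1=\nabla s$ locally, and $T,T_1,\mu$ lie in the Lorentzian plane $\Pi$ orthogonal to $T_2$. Set $\eta=\eta_2$ and $N=\mu-\eta T_1\in\Pi$. Since $D_1(T_2)=0$ and $D_2(T_2)=N$, the number $q=(T_2,T_2)^{1/2}$ is constant. The derivatives of $T,T_1,\mu$ along $e_2$ are multiples of $T_2$, so their scalar products depend only on $s$. Differentiating their orthogonality to $T_2$ along $e_2$ gives
\begin{equation}\label{N}
(N,T)=-q^2,\qquad(N,T_1)=-\eta q^2,\qquad(N,\mu)=Kq^2+2\tau.
\end{equation}
Hence also $\eta$ and $\tau$ depend only on $s$.

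With a prime denoting the derivative along $e_1$, write $\eta=w'/w$, $w>0$, and set $m=\int w\,ds$. Then $\nabla^2m=w'g$ and $dw'/dm=-K$. So it remains to show that $K$ is a polynomial in $m$ of degree at most two. By (\ref{system}), $\tau'=([T,\mu],T_2)=-q^2K'/6$, so we may show this for $\tau$ instead.

The operator $I=q^{-1}[\,\cdot\,,T_2]$ on $\Pi$ is skew and satisfies $I^2=1$. We have $\tau=q(T,IT_1)$, $T'=T_1$, $T_1'=\mu$ and $\mu'=2qIT-KT_1$. Hence
$$
\tau''-\eta\tau'=q(T_1-\eta T,I\mu)+2q^2(T,T)-K\tau.
$$
By (\ref{N}), $T_1-\eta T$ is orthogonal to $N$, so it is a multiple of $IN$. Pairing with $IT$ shows that $T_1-\eta T=-\tau q^{-3}IN$. Using (\ref{N}) again we get $\tau''-\eta\tau'=2S$, where
$$
S=\frac{\tau^2}{q^2}+q^2(T,T)=(T,T_1)^2-(T,T)\,G,\qquad G=(T_1,T_1)-q^2.
$$
The first two equations in (\ref{N}) give $(T,T_1)'=G+\eta(T,T_1)$ and $G'=2\eta G$. It follows that $S'=2\eta S$, so $d^2\tau/dm^2=2S/w^2$ is constant. Finally, $P$ has degree at least two because $dK\neq0$.
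\end{proof}

\section{Elliptic functions along geodesics}\label{sec:elliptic}

Under (\ref{structure}), $m$ satisfies $m''=P(m)$ along every geodesic. The following lemma will show that the solution of this equation, at a fixed time, cannot depend algebraically on the initial velocity unless it is constant.

\begin{lemma}\label{lem:elliptic}
Let $P$ be a real polynomial of degree two or three, and let $m(t;b)$ be the solution of $m''=P(m)$ with $m(0)=m_0\in\mathbb R$ and $m'(0)=b$. Then $m(t;b)$ is meromorphic in $t$. For fixed $r>0$, the function $b\mapsto m(r;b)$ is meromorphic in $\C$ and takes the value $m_0$ at infinitely many points.
\end{lemma}

\begin{proof}
We may assume that $m_0=0$. Then
$$
m'^2=a_0m^4+4a_1m^3+6a_2m^2+4a_3m+b^2,\qquad(a_0,a_1)\neq(0,0).
$$
Weierstrass' inversion formula \cite[Section~20.6]{WW} gives
$$
m(t;b)=\frac{-b\,\wp'(t)+2a_3(\wp(t)-a_2/2)+a_1b^2}{2(\wp(t)-a_2/2)^2-a_0b^2/2},
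$$
where $\wp$ has the invariants
$$
g_2=a_0b^2-4a_1a_3+3a_2^2,\qquad g_3=(a_0a_2-a_1^2)b^2+2a_1a_2a_3-a_2^3-a_0a_3^2.
$$
We have $\wp=-(\sigma'/\sigma)'$, and $\sigma$ is entire in $(t,g_2,g_3)$ \cite[18.5.6]{AS}. After multiplication by $\sigma^4$, the numerator and denominator above are therefore entire in $(t,b)$. When $t$ is a period of $\wp$, the new numerator vanishes and the new denominator equals $2\sigma'(t)^4\neq0$. So it is enough to show that $r$ is a period for infinitely many $b$.

Let $b\to+\infty$. If $a_0\neq0$ and $\lambda=b^{1/2}$, then $(\lambda^{-4}g_2,\lambda^{-6}g_3)$ tends to $(a_0,0)$. If $a_0=0$ and $\lambda=b^{1/3}$, it tends to $(0,-a_1^2)$. Both limits belong to nondegenerate real lattices. By homogeneity, the least positive period of $\wp$ is continuous for large $b$ and tends to zero. Hence $r$ is an integer multiple of it for infinitely many $b$.
\end{proof}

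\begin{proof}[Proof of Theorem~\ref{thm:surface}]
Suppose that $K$ is not constant. By Propositions~\ref{prop:baire} and \ref{prop:structure}, there is a dense open subset of $M$ on which, locally, either $K$ is constant or (\ref{structure}) holds.

We first show that the curvature $\kappa(t)=K(\exp_at\theta)$ is analytic along every geodesic segment with $\kappa'(0)\neq0$. Set
$$
L[\kappa]=\kappa^{(5)}+5\kappa\kappa'''+5\kappa'\kappa''+5\kappa^2\kappa'.
$$
If $m''=P(m)$ and $\kappa=-P'(m)$, with $\deg P\leq3$, then direct differentiation gives
\begin{equation}\label{SK}
L[\kappa]=\lambda\kappa',
\end{equation}
where $\lambda=P'''m'^2-2PP''+P'^2$ is constant along the solution. (This is the travelling wave equation for the Sawada--Kotera equation \cite{SK}.) Consequently $\kappa'L[\kappa]'-\kappa''L[\kappa]=0$ over a dense subset of $M$, and by continuity along all geodesics. So $L[\kappa]/\kappa'$ is locally constant wherever $\kappa'\neq0$.

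Let $[0,t_1]$ be the largest interval on which (\ref{SK}) holds with $\lambda=L[\kappa](0)/\kappa'(0)$. At $t_1$, $\kappa$ has the Taylor series of a nonconstant analytic solution of (\ref{SK}), so $\kappa'$ vanishes at most to finite order there. If the segment continued beyond $t_1$, then $L[\kappa]/\kappa'$ would be constant immediately to the right of $t_1$, and equal to $\lambda$ by comparison of Taylor series. Thus (\ref{SK}) holds on the whole segment, and $\kappa$ is analytic.

Now let $U$ and $r$ be as in Proposition~\ref{prop:baire}, and fix a point $a\in U$ near which (\ref{structure}) holds. Let $\theta$ run through a short arc on which $dK(\theta)\neq0$, and set $b=dm(\theta)$ and $m_0=m(a)$. The identity $\kappa(t)=-P'(m(t;b))$ holds for small $t$, hence on $[0,r]$ by analyticity. In particular $m(t;b)$ has no poles there. The function $\partial_bm(t;b)$ solves $y''+\kappa y=0$ with initial data $(0,1)$, so
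$$
\partial_bm(r;b)=J>0.
$$

On the other hand, in terms of the Laurent polynomial $\ell=\rho\theta$,
$$
J=\frac{|\ell|^3}{\det(\ell,\dot\ell)},\qquad b=\frac{dm(\ell)}{|\ell|}.
$$
Both are algebraic in $\zeta$, and $b$ is not constant, so $J$ is an algebraic function of $b$. By Lemma~\ref{lem:elliptic} it is also meromorphic in $\C$, hence it is rational. Its single-valued primitive $m(r;b)$ is then rational as well. Since this function takes the value $m_0$ infinitely often, it is constant, which contradicts $J>0$.
\end{proof}

\begin{remark}
It is natural to ask whether a manifold of dimension $n\geq3$ must be harmonic if every point is the geodesic centre of one mean-value ball. Theorem~\ref{thm:small} answers this when arbitrarily small radii occur near every point. Sections~\ref{sec:moving} and \ref{sec:constant} depend on conformal mapping, and we leave the general case open, even for a fixed radius and coinciding centres. \blsquarehere
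\end{remark}

\begin{thebibliography}{99}

\bibitem{AS} M.~Abramowitz, I.A.~Stegun, \emph{Handbook of Mathematical Functions}, National Bureau of Standards, 1964.

\bibitem{BBL} B.~Benson, I.~Blank, J.~LeCrone, Mean value theorems for Riemannian manifolds via the obstacle problem, arXiv:1704.07518.

\bibitem{Bers} L.~Bers, Local behavior of solutions of general linear elliptic equations, \emph{Comm. Pure Appl. Math.} 8 (1955), 473--496.

\bibitem{Besse} A.L.~Besse, \emph{Manifolds all of whose Geodesics are Closed}, Springer, 1978.

\bibitem{CR} J.G.~Criado del Rey, On the separation distance of minimal Green energy points on compact Riemannian manifolds, arXiv:1901.00779.

\bibitem{CH} B.~Csik\'os, M.~Horv\'ath, Harmonic manifolds and tubes, arXiv:1705.00311.

\bibitem{DK} D.~DeTurck, J.~Kazdan, Some regularity theorems in Riemannian geometry, \emph{Ann. Sci. \'Ecole Norm. Sup.} 14 (1981), 249--260.

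\bibitem{F} A.~Friedman, Function-theoretic characterization of Einstein spaces and harmonic spaces, \emph{Trans. Amer. Math. Soc.} 101 (1961), 240--258.

\bibitem{G} A.~Gray, The volume of a small geodesic ball of a Riemannian manifold, \emph{Michigan Math. J.} 20 (1973), 329--344.

\bibitem{GW} A.~Gray, T.J.~Willmore, Mean-value theorems for Riemannian manifolds, \emph{Proc. Roy. Soc. Edinburgh} 92A (1982), 343--364.

\bibitem{GR} B.~Gustafsson, J.~Roos, Partial balayage on Riemannian manifolds, \emph{J. Math. Pures Appl.} 118 (2018), 82--127. Section numbers refer to arXiv:1605.03102.

\bibitem{R} S.~Richardson, Hele Shaw flows with a free boundary produced by the injection of fluid into a narrow channel, \emph{J. Fluid Mech.} 56 (1972), 609--618.

\bibitem{SK} K.~Sawada, T.~Kotera, A method for finding $N$-soliton solutions of the K.d.V. equation and K.d.V.-like equation, \emph{Progr. Theoret. Phys.} 51 (1974), 1355--1367.

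\bibitem{V} L.~Vanhecke, A note on harmonic spaces, \emph{Bull. London Math. Soc.} 13 (1981), 545--546.

\bibitem{Walsh} J.L.~Walsh, The approximation of harmonic functions by harmonic polynomials and by harmonic rational functions, \emph{Bull. Amer. Math. Soc.} 35 (1929), 499--544.

\bibitem{WW} E.T.~Whittaker, G.N.~Watson, \emph{A Course of Modern Analysis}, 4th ed., Cambridge University Press, 1927.

\bibitem{W} T.J.~Willmore, Mean value theorems in harmonic Riemannian spaces, \emph{J. London Math. Soc.} 25 (1950), 54--57.

\end{thebibliography}

\end{document}
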